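\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROB}[THM]{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\schur}{\mathbf{S}}
\newcommand{\lie}{\mathbb{L}}
\newcommand{\catlie}{\mathsf{CatLie}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\kos}{\mathrm{Kos}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
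\newcommand{\cA}{\mathcal{A}}
\newcommand{\loday}{\mathcal{L}}
\numberwithin{equation}{section}

\title{Higher Hochschild homology and generators for outer functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The higher Hochschild homology of wedges of circles with square-zero coefficients splits, as a functor on free groups, into two families of summands. Powell and Vespa identified the first family with the injective cogenerators of the category of polynomial outer functors, and described the second by cokernels.

We show that the second family plays the dual role. In each weight it is the largest outer quotient of an injective polynomial functor, and suitable weights assemble into a pro-projective generator. Every reduced finite polynomial outer functor is a quotient of each individual summand whose partition is far enough from a row and from a column; both conditions are necessary.
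\end{abstract}

\maketitle

\section{Introduction}

Pirashvili's higher Hochschild homology \cite{Pi}, evaluated on classifying spaces, yields functors on the category $\gr$ of finitely-generated free groups. We take as coefficients the Loday construction $\loday(A_V,A_V)$ on the square-zero algebra $A_V=\Q\oplus V$. The resulting functors are \emph{outer}: inner automorphisms act trivially. Their isotypical components with respect to $V$ are dual to the bead representations of the groups $\Out(F_r)$, introduced by Turchin and Willwacher \cite{TW}.

Powell and Vespa \cite[Theorem 6]{PV} described these functors. For $\lambda\vdash d$, let $\alpha_dS_\lambda$ be the associated simple polynomial functor and $\beta_dS_\lambda$ its injective envelope among polynomial functors. Write $\omega F$ for the largest outer subfunctor of $F$, and $F/\ad$ for its largest outer quotient. The coadjoint coaction gives an exact sequence
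\[
0\to\omega\beta_dS_\lambda\to\beta_dS_\lambda
\xrightarrow{\ \overline{\mathrm{coad}}_\lambda\ }
\bigoplus_{\kappa\subset\lambda,\ |\kappa|=d-1}\beta_{d-1}S_\kappa\to C_\lambda\to 0,
\]
which defines $C_\lambda$. Their theorem states that, for $q\geq1$,
\begin{equation}\label{eq:PV}
HH_q\big(B(-);\loday(A_V,A_V)\big)\cong
\bigoplus_{\lambda\vdash q}\omega\beta_qS_\lambda\otimes\schur_{\lambda^\dagger}(V)
\ \oplus\bigoplus_{\lambda\vdash q+1}C_\lambda\otimes\schur_{\lambda^\dagger}(V).
\end{equation}

The two halves of \eqref{eq:PV} are not on the same footing. The functors $\omega\beta_qS_\lambda$ have an intrinsic meaning: they are injective cogenerators of the category of polynomial outer functors \cite[Theorem 7]{PV}. The functor $C_\lambda$ is given only as a cokernel. In each case computed in \cite{PV} it is zero, simple or uniserial. This leads to:

\begin{PROB}
Describe the second half of \eqref{eq:PV} intrinsically, and determine its role in the category of polynomial outer functors.
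\end{PROB}

Put $\bC_d:=\bigoplus_{\lambda\vdash d}C_\lambda^{\oplus\dim S_\lambda}$. This is the higher Hochschild homology in degree $d-1$ with the multilinear coefficients of weight $d$, denoted $\theta^*\mathrm{Inj}^{\mathbf{Fin}}(\mathbf d)$ in \cite{PV}. Our first result describes it using the other adjoint to the inclusion of outer functors.

\begin{THM}\label{THM:adjoint}
For $d\geq1$ and $\kappa\vdash d-1$, there is an isomorphism
\[
\bigoplus_{\lambda\supset\kappa,\ |\lambda|=d}C_\lambda\ \cong\ (\beta_{d-1}S_\kappa)/\ad .
\]
Consequently $\bC_d\cong(\beta_{d-1}\Q[\sym_{d-1}])/\ad$.
\end{THM}

A functor is \emph{finite} if it has a finite composition series, and \emph{reduced} if it vanishes on the trivial group. Every functor is the direct sum of a constant functor and a reduced one. For a partition $\lambda$, set
\[
\tau(\lambda):=\min\big(|\lambda|-\lambda_1,\ |\lambda|-\lambda_1^\dagger\big).
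\]
The main result of the paper is the following.

\begin{THM}\label{THM:main}
Let $F$ be a reduced finite polynomial functor on $\gr$. There is an integer $M$ such that, for every partition $\lambda$ with $\tau(\lambda)\geq M$:
\begin{enumerate}
\item $F$ is a quotient of $\beta_{|\lambda|}S_\lambda$;
\item if $F$ is outer, then $F$ is a quotient of $C_\lambda$.
\end{enumerate}
Conversely, if $\alpha_{2k+2}S_{(k+1,k+1)}$ is a composition factor of $\beta_{|\lambda|}S_\lambda$ or of $C_\lambda$, then $\tau(\lambda)\geq k$.
\end{THM}

Thus, along a sequence of partitions, every reduced finite polynomial outer functor is eventually a quotient of $C_\lambda$ if and only if $\tau(\lambda)\to\infty$. Part (1) says that the injective cogenerators of the category of polynomial functors are also generators.

The following is the counterpart of \cite[Theorem 7]{PV} for the second half of \eqref{eq:PV}.

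\begin{COR}\label{COR:pro}
There is a tower of surjections $\bC_{d_1}\twoheadleftarrow\bC_{d_2}\twoheadleftarrow\cdots$ such that $\varinjlim_i\Hom(\bC_{d_i},-)$ is exact and faithful on reduced finite polynomial outer functors. In other words, the tower is a pro-projective generator.
\end{COR}

For the dual numbers, all composition factors of \eqref{eq:PV} are indexed by hooks \cite[\S12]{PV}. With one more variable, everything occurs.

\begin{COR}\label{COR:AV}
Suppose that $\dim V\geq2$.
\begin{enumerate}
\item Every reduced finite polynomial outer functor is a quotient of the functor $HH_q(B(-);\loday(A_V,A_V))$ for all sufficiently large $q$.
\item For $r\geq2$, the group $\Out(F_r)$ acts faithfully on $\bigoplus_\lambda C_\lambda(F_r)\otimes\schur_{\lambda^\dagger}(V)$.
\end{enumerate}
\end{COR}

\subsection{Bounds}
This behaviour is not visible in low weight. Let $d(n)$ be the least $d$ such that every reduced finite polynomial outer functor of degree at most $n$ is a quotient of a finite sum of copies of $\bC_d$. For fixed $n$, define
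\begin{equation}\label{eq:j}
j_1:=\lceil\exp(n^2)\rceil,\qquad j_k:=j_{k-1}+\lceil\exp(n^2j_{k-1}^2)\rceil .
\end{equation}

\begin{THM}\label{THM:bounds}
For $n\geq2$, one has $2^{\lfloor n/2\rfloor/3}<d(n)\leq j_n+1$. For semi-simple functors, the same lower bound holds and $d=j_1+1$ suffices.
\end{THM}

The threshold for semi-simple functors is therefore exponential in a power of $n$. We expect this to hold for all functors, but have not proved it: our general upper bound is a tower of exponentials. Nor do we compute the multiplicities of the composition factors of the bead representations.

\subsection{Method}
By duality, Theorem \ref{THM:main} asks for embeddings of modules over the Lie PROP into tensor powers of a free Lie algebra. A dimension count embeds the simple modules. The obstructions to extending an embedding vanish once a torus is adjoined to the free Lie algebra. A free Lie algebra contains no torus, but the same dimension count provides a substitute, valid up to any prescribed order. Homology of relation modules then allows us to pass from $\bC_d$ to each individual $C_\lambda$.

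\subsection{Other references}
\begin{enumerate}
\item Gadish and Hainaut \cite{GH} computed the composition factors of \eqref{eq:PV} in weight at most $10$, and the multiplicities of symmetric and exterior powers in all weights. They also obtained lower bounds from Euler characteristics; Lemma \ref{lem:count} is in the same spirit. Powell \cite{Po4} computed the layer of degree $d-2$ of $\bC_d$. These results concern composition factors, whereas Theorem \ref{THM:main} realizes arbitrary iterated extensions.
\item Hainaut \cite{Ha} used the injectives $\omega\beta_dS_\lambda$ to study $\mathrm{Ext}$-groups of polynomial outer functors.
\item We rely on Powell's models \cite{Po1,Po2}. The closest precursor of Theorem \ref{THM:adjoint} is \cite{Po3}, where the dual of $\bC_d$ is exhibited as a second syzygy and shown algebraically to be outer. In arity one, our proof reduces to the standard fact that the cyclic Lie modules restrict to the Lie modules.
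\item Lemma \ref{lem:relation} is a Lie algebra version of a phenomenon from Kuz'min's homology theory of free abelianized extensions \cite{Ku}.
\end{enumerate}

\medskip\noindent{\bf Organization of the paper.}
Section \ref{sec:back} gives the background and Section \ref{sec:adjoint} proves Theorem \ref{THM:adjoint}. Sections \ref{sec:comm} and \ref{sec:embed} contain the embedding theorem. Section \ref{sec:iso} passes to isotypical components, Section \ref{sec:lower} gives the lower bounds, and Section \ref{sec:cons} proves the corollaries.

\subsection{Notation and conventions}
We work over $\Q$. The simple $\sym_d$-module indexed by $\lambda$ is $S_\lambda$, its Schur functor is $\schur_\lambda$, and $\lambda^\dagger$ is the conjugate partition. The free Lie algebra $\lie(V)=\bigoplus_a\lie_a(V)$ is graded by \emph{weight}; its enveloping algebra is $T(V)$. Graded duality is denoted $(-)^\sharp$.

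\section{Background}\label{sec:back}

This section translates the problem into Lie theory. It contains no new results.

\subsection{Modules over the Lie PROP}
Let $\catlie$ be the linear category associated to the Lie operad. By a \emph{module} we mean a left $\catlie$-module. A Lie algebra $\g$ gives the module $\underline\g:k\mapsto\g^{\otimes k}$; we call $k$ the \emph{arity}.

The category $\catlie$ is generated by permutations and by the maps $b_{pq}\in\catlie(k,k-1)$ that bracket the $p$th and $q$th factors. Hence the arities at most $n$ of a module $N$ form a submodule $N_{\leq n}$. Let $\mu_i\in\catlie(k,k-1)$ remove the $i$th factor and let it act diagonally on the others.

\begin{nota}
Put $P(V):=\underline{\lie(V)}$ and
\[
K(V):=\ker\big(V\otimes P(V)\to P(V)\big)=H_1(\lie(V);P(V)),
\]
for the diagonal adjoint action. Write $P_d$ and $K_d$ for the multilinear parts when $V$ has basis $y_1,\dots,y_d$. Write $P_\lambda$ and $K_\lambda$ for the multiplicity spaces of $\schur_\lambda(V)$. All of these are modules.
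\end{nota}

\begin{prop}\label{prop:dict}
There is an anti-equivalence between finite polynomial functors on $\gr$ and finite-dimensional modules, with the following properties.
\begin{enumerate}
\item The functor $\alpha_nS_\nu$ corresponds to $S_\nu$ placed in arity $n$. Functors of degree at most $n$ correspond to modules vanishing in arities greater than $n$, and reduced functors to modules vanishing in arity $0$.
\item Outer functors correspond to the modules on which all the $\mu_i$ vanish. We call these modules outer.
\item The functors $\beta_dS_\lambda$, $\beta_d\Q[\sym_d]$, $C_\lambda$ and $\bC_d$ correspond to $P_\lambda$, $P_d$, $K_\lambda$ and $K_d$ respectively.
\end{enumerate}
\end{prop}

\begin{proof}
Compose vector space duality with the equivalence of \cite{Po1} between analytic functors on $\gr^{\mathrm{op}}$ and modules. This gives (1), and (2) is \cite[Theorem 6.15]{Po2}.

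Under that equivalence, $\underline\g$ corresponds to the exponential functor $F_r\mapsto(U\g)^{\otimes r}$, compatibly with Lie morphisms and derivations. By \cite[\S\S7 and 10]{PV}, $\beta_dS_\lambda$ is dual to the $\lambda$-component of $F_r\mapsto T(V)^{\otimes r}$, and $\overline{\mathrm{coad}}$ is dual to the adjoint action of $V$. This gives (3); see also \cite{Po3}.
\end{proof}

\subsection{Free Lie algebras}
We use the following standard facts; see \cite{Re} for the first three.
\begin{enumerate}
\item[(L1)] A subalgebra $J$ of a free Lie algebra is free. The associated graded of its lower central series is $\lie(J/[J,J])$.
\item[(L2)] The ideal of $\lie(X\oplus Y)$ generated by $Y$ is free on $T(X)\otimes Y$, via the adjoint action. In particular, if $Y$ has basis $y_1,\dots,y_j$, the substitutions $y_i\mapsto\ad_{u_i}y_i$ give an injective map of modules
\begin{equation}\label{eq:subst}
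T(X)^{\otimes j}\otimes P_j\hookrightarrow P(X\oplus Y).
\end{equation}
\item[(L3)] If $\nu\vdash a\geq7$ is neither a row nor a column, then $\schur_\nu(V)$ occurs in $\lie_a(V)$ \cite[Theorem 8.12]{Re}.
\item[(L4)] For $L$ free, $H_i(L;-)=0$ for $i\geq2$. Hence $H_1(L;-)$ is left exact.
\end{enumerate}

\section{The second summand as an outer quotient}\label{sec:adjoint}

The aim of this section is to prove Theorem \ref{THM:adjoint}, by singling out one generator.

\begin{prop}\label{prop:adjoint}
The part of $K(Y\oplus\Q z)$ that is linear in $z$ is isomorphic, naturally in $Y$, to the largest outer submodule of $P(Y)$. In particular, $K_d$ is the largest outer submodule of $P_{d-1}$.
\end{prop}

\begin{proof}
Put $L=\lie(Y)$ and $U=T(Y)$. By (L2), the $z$-linear part of $\lie(Y\oplus\Q z)^{\otimes k}$ is
\[
M=\bigoplus_{i=1}^kL^{\otimes i-1}\otimes Uz\otimes L^{\otimes k-i}.
\]
We must compute the kernel of $(z\otimes L^{\otimes k})\oplus(Y\otimes M)\to M$.

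Each summand of $M$ has a free tensor factor, so $M$ is a free $U$-module. Thus $Y\otimes M\to M$ is injective, and its cokernel is $\bigoplus_iL^{\otimes k-1}$. Moreover, in this cokernel, the action of $x\in L$ on the factor $Uz$ equals minus its action on the other factors. Since $[z,x]=-\ad_xz$, the image of $z\otimes p$ in the cokernel is $(\mu_ip)_i$.

Taking the coefficient of $z\otimes-$ therefore identifies the kernel with
\[
\{p\in L^{\otimes k}\mid\mu_ip=0\text{ for all }i\}.
\]
Taking this coefficient is a map of modules, so these spaces form a submodule of $P(Y)$. It is outer and contains every outer submodule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:adjoint}]
The $z$-linear part of $\schur_\lambda(Y\oplus\Q z)$ is the sum of the $\schur_\kappa(Y)$, with $\kappa$ obtained by removing a box from $\lambda$. Take the multiplicity space of $\schur_\kappa(Y)$ in Proposition \ref{prop:adjoint} and apply Proposition \ref{prop:dict}.
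\end{proof}

\begin{exam}
By \cite[\S12]{PV}, $C_{(31)}=0$, $C_{(22)}\cong\alpha_1S_{(1)}$ and $C_{(211)}\cong\alpha_2S_{(2)}$. Hence $(\beta_3S_{(21)})/\ad\cong\alpha_1S_{(1)}\oplus\alpha_2S_{(2)}$.
\end{exam}

\section{Commuting tensors}\label{sec:comm}

This section studies the socle of $P(V)$. It supplies both the start of our induction and the substitute for a torus.

\begin{defn}
Let $Z_m(V)\subset\lie(V)^{\otimes m}$ be the intersection of the kernels of the $b_{pq}$. Its elements are called \emph{commuting tensors}.
\end{defn}

\begin{lem}\label{lem:count}
If $m\geq1$ and $q\geq\exp(m^2)$, then the space $Z$ of commuting tensors in $P_q(m)$ contains every simple $\sym_m$-module.
\end{lem}

\begin{proof}
The case $m=1$ is clear, so suppose that $m\geq2$. Let $c(q,m)$ be the number of permutations of $q$ letters with $m$ cycles. Since $\dim P_a(1)=(a-1)!$, the $\sym_m$-module $P_q(m)$ is free of rank $c(q,m)$. For $\nu\vdash m$, the space $\Hom_{\sym_m}(S_\nu,Z)$ is the kernel of the map
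\[
\Hom_{\sym_m}(S_\nu,P_q(m))\to\Hom_{\sym_{m-2}}(S_\nu,P_q(m-1))
\]
induced by $b_{12}$. The source has dimension $c(q,m)\dim S_\nu$ and the target has dimension $(m-1)c(q,m-1)\dim S_\nu$.

Now $c(q,m)=(q-1)!\,\sigma_{m-1}$, where $\sigma_i$ is the $i$th elementary symmetric function of $1,\frac12,\dots,\frac1{q-1}$. Adding one variable to each monomial of $\sigma_{m-2}$ in all possible ways gives
\[
(m-1)\sigma_{m-1}\geq\Big(\sum_{i=m-1}^{q-1}\frac1i\Big)\sigma_{m-2}
\geq(\log q-m+2)\,\sigma_{m-2}>(m-1)^2\sigma_{m-2}.
\]
Hence $c(q,m)>(m-1)c(q,m-1)$, and the kernel is non-zero.
\end{proof}

Commuting tensors give actual commuting elements after extension of scalars. Let $\ft$ be a finite-dimensional vector space and $L=\lie(V)$, with a homogeneous basis $\{v\}$. For $t\in\ft$, consider the formal sum
\[
x(t):=\sum_vv\otimes(t\otimes v^*),
\]
with coefficients in the symmetric algebra $S(\ft\otimes L^\sharp)$. Let $\cO$ be the quotient of this algebra by the coefficients of all the $[x(t),x(t')]$. It is graded by polynomial \emph{degree} and by weight.

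An $\sym_m$-equivariant map $\varphi:\ft^{\otimes m}\to L^{\otimes m}$, with values of weight $q$, is the same thing as a linear form $\varepsilon$ on the part of $S(\ft\otimes L^\sharp)$ of degree $m$ and weight $q$:
\[
\varepsilon\Big(\prod_it_i\otimes\xi_i\Big)=\big\langle\xi_1\otimes\dots\otimes\xi_m,\ \varphi(t_1\otimes\dots\otimes t_m)\big\rangle .
\]
This form factors through $\cO$ exactly when $\varphi$ takes values in $Z_m(V)$.

\begin{nota}\label{nota:A}
In that case, extend $\varepsilon$ by zero in the other degrees and weights. For $c\in\cO$, write $c\varepsilon:=\varepsilon(c\,\cdot-)$, and put $\cA_\varepsilon:=\cO/\{c\mid c\varepsilon=0\}$.
\end{nota}

The algebra $\cA_\varepsilon$ vanishes in weights greater than $q$. Thus the $x(t)$ are pairwise commuting elements of $L\otimes\cA_\varepsilon$, and $\varepsilon$ is a linear form on $\cA_\varepsilon$.

\section{The embedding theorem}\label{sec:embed}

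In this section we show that every finite-dimensional module vanishing in arity $0$ embeds in some $P_d$.

\subsection{The obstruction complex}
Fix $k\geq2$. Let $E$ have basis $e_1,\dots,e_k$, and let $\fm$ be the augmentation ideal of $S(E)$. For a Lie algebra $\g$, let $\kos^k(\underline\g)$ be the part of the Chevalley--Eilenberg chain complex of $\g\otimes\fm$ that has degree one in each $e_i$.

Its term of degree $p$ has one copy of $\g^{\otimes p}$ for each partition of $\{1,\dots,k\}$ into $p$ blocks. The differential is given by elements of $\catlie$. The same formulas therefore define a complex $\kos^k(N)$ for every module $N$, since the identity $\partial^2=0$ in $\catlie$ can be checked on free Lie algebras. This is the usual Koszul complex of the Lie operad (cf.\ \cite{Po1}). Its top differential is
\[
\partial=(\pm b_{pq})_{p<q}:N(k)\to\bigoplus_{p<q}N(k-1).
\]

\subsection{Adjoining a torus}
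Let $Y$ have basis $y_1,\dots,y_j$, with $j\geq1$. Let $\mathfrak h$ be the abelian Lie algebra with basis $h_1,\dots,h_j$, and put
\[
\mathfrak b:=\mathfrak h\ltimes\lie(Y),\qquad[h_i,y_l]=\delta_{il}\,y_l .
\]
Let $B\subset\underline{\mathfrak b}$ be the part that is multilinear in the $y_i$. It is a submodule containing $P_j$.

\begin{lem}\label{lem:torus}
For every $k\geq2$, the inclusion $P_j\subset B$ induces zero on $H_{k-1}(\kos^k(-))$.
\end{lem}

\begin{proof}
Consider the subalgebra
\[
\mathfrak q:=(\mathfrak h\otimes E)\ltimes(\lie(Y)\otimes\fm)\ \subset\ \mathfrak b\otimes\fm .
\]
Let $D$ be the part of its Chevalley--Eilenberg complex that is multilinear in the $y_i$. The map $\kos^k(P_j)\to\kos^k(B)$ factors through a direct summand of $D$ of $E$-degree $k$. It thus suffices to show that $H_p(D)$ is concentrated in $E$-degree $p$.

Filter $D$ by the number of factors from $\lie(Y)\otimes\fm$. On the associated graded, only the action of the abelian Lie algebra $\mathfrak h\otimes E$ contributes to the differential. The associated graded is a direct sum, over the set partitions $\pi$ of $\{1,\dots,j\}$, of copies of $\bigotimes_{I\in\pi}D_I$, where
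\[
D_I=\fm[1]\otimes\Lambda^*(\Q^I\otimes E).
\]
Here $\Q^I$ is spanned by the $h_i$ with $i\in I$, and each $h_i\otimes e$ acts on $\fm$ by multiplication by $e$.

Choose a basis of $\Q^I$ consisting of one $h_i$ and of differences $h_l-h_i$. This gives
\[
D_I\cong\big(\fm[1]\otimes\Lambda^*E\big)\otimes\Lambda^*(\Q^{|I|-1}\otimes E),
\]
with the Koszul differential on the first factor and zero differential on the second. The homology of the first factor in degree $p\geq1$ is $\mathrm{Tor}_{p-1}^{S(E)}(\fm,\Q)\cong\Lambda^pE$, which has $E$-degree $p$. The same concentration holds for the second factor, hence for the associated graded, and hence for $D$.
\end{proof}

\subsection{Simulating the torus}

\begin{lem}\label{lem:simulate}
Let $n,j\geq1$ and $q\geq\exp(n^2j^2)$. There is an injective map of modules $\iota:P_j\to P_{j+q}$ whose restriction to $(P_j)_{\leq n}$ extends to $B_{\leq n}$.
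\end{lem}

\begin{proof}
\emph{Step 1: generic eigenvalues.} Let $\ft$ be the abelian Lie algebra with basis $t_1,\dots,t_j$, and let
\[
\g:=\ft\ltimes\lie(S(\ft)\otimes Y)
\]
be the free product of $\ft$ and $\lie(Y)$. Let $G\subset\underline\g$ be the part that is multilinear in the $y_i$. Put $R:=S(\ft)^{\otimes j}=\Q[T_{ai}]$, where $T_{ai}$ is $t_a$ in the $i$th factor.

In a multilinear element, each $y_i$ carries exactly one coefficient from $S(\ft)$. Hence $G$ identifies with the multilinear part of the tensor powers, over $R$, of the $R$-Lie algebra
\[
(R\otimes\ft)\ltimes(R\otimes\lie(Y)),\qquad[t_a,y_i]=T_{ai}\,y_i .
\]
In particular, $G$ is free over $R$ and contains $R\otimes P_j$.

Let $\Delta:=\det(T_{ai})$. After inverting $\Delta$, the elements $\sum_a(T^{-1})_{ia}t_a$ satisfy the relations of the $h_i$. This gives a map of modules $B\to G[\Delta^{-1}]$. An element of $B_{\leq n}$ involves at most $n$ factors from $\mathfrak h$. Multiplying by $\Delta^n$ therefore gives a map of modules
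\[
\psi:B_{\leq n}\to G,\qquad\psi(p)=\Delta^n\otimes p\quad\text{for }p\in(P_j)_{\leq n}.
\]

\emph{Step 2: specialization.} Put $m=nj$. Identifying $S^n\ft$ with symmetric tensors, regard $\Delta^n\in(S^n\ft)^{\otimes j}$ as a non-zero element of $\ft^{\otimes m}$. Let $X$ be spanned by $q$ new letters.

By Lemma \ref{lem:count}, the multilinear part of $Z_m(X)$ contains every simple $\sym_m$-module. So there is an equivariant map $\varphi$ from $\ft^{\otimes m}$ to this space that is non-zero on the submodule generated by $\Delta^n$. Thus $\varphi(\Delta^n)\neq0$.

Let $\varepsilon$ and $\cA=\cA_\varepsilon$ be as in Notation \ref{nota:A}. Since the $x(t)$ commute, there is a Lie morphism
\[
\g\to\lie(X\oplus Y)\otimes\cA,\qquad t\mapsto x(t),\quad y\mapsto y\otimes1 .
\]
Take tensor powers, multiply the coefficients in $\cA$, and apply $\varepsilon$. These operations commute with permutations and brackets. As $\varphi$ takes multilinear values, we obtain a map of modules $\chi:G\to P_{j+q}$. Define
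\[
\iota(p):=\chi(\Delta^n\otimes p).
\]
Then $\chi\psi$ is the required extension.

\emph{Step 3: injectivity.} By construction, $\iota(p)$ is the image of $\rho\otimes p$ under \eqref{eq:subst}. Here $\rho\in T(X)^{\otimes j}$ is obtained from $\varphi(\Delta^n)\in(\lie(X)^{\otimes n})^{\otimes j}$ by multiplying out each of the $j$ groups of $n$ factors.

The tensor $\varphi(\Delta^n)$ is non-zero and is symmetric within each group. By the Poincar\'e--Birkhoff--Witt theorem, multiplication is injective on symmetric tensors. Hence $\rho\neq0$, and $\iota$ is injective by (L2).
\end{proof}

\subsection{The induction}

\begin{thm}\label{thm:embed}
Let $N$ be a finite-dimensional module concentrated in arities $1,\dots,n$.
\begin{enumerate}
\item $N$ embeds in a finite sum of copies of $P_{j_n}$, with $j_n$ as in \eqref{eq:j}. If $N$ is semi-simple, it embeds in a finite sum of copies of $P_d$ for any $d\geq j_1$.
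\item $N$ embeds in $P_d$ for all sufficiently large $d$.
\item If $N$ is outer, these statements hold with $P_d$ replaced by $K_{d+1}$.
\end{enumerate}
\end{thm}

\begin{proof}
The semi-simple case is Lemma \ref{lem:count}. We show by induction on $k\leq n$ that $N_{\leq k}$ embeds in a finite sum of copies of $P_{j_k}$. The case $k=1$ holds because $N_{\leq1}$ is semi-simple.

Suppose given an embedding $f:N_{\leq k-1}\to P_{j_{k-1}}^{\oplus s}$. Take $\iota:P_{j_{k-1}}\to P_{j_k}$ from Lemma \ref{lem:simulate}. By Lemma \ref{lem:torus}, $\iota$ induces zero on $H_{k-1}(\kos^k(-))$.

For $u\in N(k)$, the element $\partial u$ is a cycle in $\kos^k(N_{\leq k-1})$. Hence $\iota f(\partial u)=\partial g(u)$ for some $g(u)\in P_{j_k}(k)^{\oplus s}$, which we choose linearly in $u$. The $b_{pq}$ generate $\catlie(k,k-1)$ as an $\sym_{k-1}$-module, so
\[
b\,g(u)=\iota f(bu)\qquad\text{for all }b\in\catlie(k,k-1).
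\]
This identity is preserved when $g$ is averaged over $\sym_k$. After averaging, $g$ extends $\iota f$ to a map of modules $N_{\leq k}\to P_{j_k}^{\oplus s}$, which is injective on $N_{\leq k-1}$.

The quotient $N_{\leq k}/N_{\leq k-1}$ is semi-simple, so it also embeds in a finite sum of copies of $P_{j_k}$. The two maps together embed $N_{\leq k}$. This proves (1).

For (2), apply \eqref{eq:subst} to $u\otimes1\otimes\dots\otimes1$, where $u$ runs over the multilinear words in $q$ new letters. This embeds $q!$ copies of $P_j$ in $P_{j+q}$.

Finally, (3) follows from Proposition \ref{prop:adjoint}.
\end{proof}

\section{Isotypical components}\label{sec:iso}

We now pass from $P_d$ and $K_d$ to $P_\lambda$ and $K_\lambda$, by substituting Lie elements for the generators. Substitution is not injective on $K$ in general, so the main task is to give a criterion for injectivity.

\subsection{A criterion for injectivity}
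Let $J$ be an ideal of $L=\lie(V)$. Put $\Gamma:=L/J$ and $W:=J/[J,J]$, which is a $\Gamma$-module.

\begin{lem}\label{lem:relation}
For every $\Gamma$-module $M$ and $i\geq1$, one has $H_i(\Gamma;\Lambda^2W\otimes M)=0$.
\end{lem}

\begin{proof}
The isomorphism $H_*(J;\Q)\cong H_*(L;U\Gamma)$ gives the exact sequence
\[
0\to W\to U\Gamma\otimes V\to U\Gamma\to\Q\to0 .
\]
Thus $W$ is quasi-isomorphic to a complex $C^0\to C^1\to C^2$, with $C^0$ and $C^1$ free and $C^2=\Q$.

In characteristic zero, the graded exterior square of this complex is a finite coresolution of $\Lambda^2W$. Since $\Lambda^2C^2=0$, each of its terms is a sum of direct summands of tensor products having a free factor. These are projective, and remain so after tensoring with $M$. The result follows by dimension shifting.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $A\subset J$ be a subspace that maps isomorphically onto $J/[L,J]$. Then the Lie morphism $\lie(A)\to L$ induces:
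\begin{enumerate}
\item an injection $P(A)\to P(V)$;
\item a map $K(A)\to K(V)$ that is injective on the part of weight $d$ in $A$ and arity $k$, whenever $1\leq k\leq d-2$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $A$ injects into $W$, the morphism $\lie(A)\to J$ is injective by (L1). This gives (1).

For (2), filter $J^{\otimes k}$ by the tensor power of the lower central series of $J$, and denote the filtration by $\mathcal F^\bullet$. It consists of $L$-submodules. By (L1),
\[
M:=\mathcal F^{d-1}/\mathcal F^d\cong P_{d-1}(k)\otimes_{\sym_{d-1}}W^{\otimes d-1}
\]
as $\Gamma$-modules. As $k<d-1$ and the free Lie algebra on one generator is abelian, $P_{d-1}(k)$ does not contain the trivial representation of $\sym_{d-1}$. So $M$ is a direct summand of a sum of copies of $\Lambda^2W\otimes W^{\otimes d-3}$, and $H_2(\Gamma;M)=0$ by Lemma \ref{lem:relation}. The five-term exact sequence then shows that
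\begin{equation}\label{eq:five}
(W\otimes M)_\Gamma=H_1(J;M)_\Gamma\to H_1(L;M)
\end{equation}
is injective.

Let $\zeta\in K(A)(k)$ have weight $d$. It defines a cycle in $J\otimes\mathcal F^{d-1}$. Suppose that its class in $H_1(L;L^{\otimes k})$ is zero. By (L4), its class in $H_1(L;\mathcal F^{d-1})$ is zero, hence so is its class in $H_1(L;M)$. By the injectivity of \eqref{eq:five}, its image in $(W\otimes M)_\Gamma$ is zero.

The projection $W\to W_\Gamma=J/[L,J]\cong A$ induces a map
\[
(W\otimes M)_\Gamma\to A\otimes\big(P_{d-1}(k)\otimes_{\sym_{d-1}}A^{\otimes d-1}\big)\ \subset\ A\otimes\lie(A)^{\otimes k}.
\]
It sends the image of $\zeta$ back to $\zeta$. Hence $\zeta=0$.
\end{proof}

\subsection{Choosing the substitution}

\begin{lem}\label{lem:choose}
Let $d\geq3$, $\tau(\lambda)\geq16d^2$ and $\dim V\geq|\lambda|$. There are irreducible $\GL(V)$-submodules $A_1,\dots,A_d$ of $L$ such that:
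\begin{enumerate}
\item $\schur_\lambda(V)$ occurs in $A_1\otimes\dots\otimes A_d$;
\item $\bigoplus_iA_i\to J/[L,J]$ is an isomorphism, where $J$ is the ideal generated by the $A_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $g=2d$, so that $\tau(\lambda)\geq4g^2$. By the Littlewood--Richardson rule, $\schur_{(21)}^{\otimes g}$ contains the Schur functors indexed by $(2g,g)$, by its conjugate, and by $(2g,1^g)$.

The partition $\lambda$ contains one of these three. Indeed, if $\lambda_1\geq2g$ and $\lambda_1^\dagger\geq2g$, it contains the hook. If $\lambda_1^\dagger<2g$, then $\lambda_2\geq2g$. The remaining case is conjugate to this one.

Write $|\lambda|=w_1+\dots+w_d$ with $w_i\in\{w,w+1\}$, where $w=\lfloor|\lambda|/d\rfloor\geq16d$. By the Pieri rule, $\schur_\lambda(V)$ occurs in
\[
\bigotimes_{i=1}^d\big(\schur_{(21)}(V)^{\otimes2}\otimes V^{\otimes w_i-6}\big).
\]
It therefore occurs in $\bigotimes_i\schur_{\nu_i}(V)$, for some constituents $\schur_{\nu_i}(V)$ of the respective factors.

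We claim that $\schur_{\nu_i}(V)$ has multiplicity at least $2d$ in $\lie_m(V)$, where $m=w_i$. Let $u=\lfloor m/3\rfloor+1$. The free Lie algebra $\bigoplus_{a\geq u}\lie_a(V)$ has a generating space containing $\lie_a(V)$ for all $u\leq a<2u$. Hence the bracket gives an injection
\[
\bigoplus_{m/3<a<m/2}\lie_a(V)\otimes\lie_{m-a}(V)\hookrightarrow\lie_m(V).
\]
For each such $a$, the module $\schur_{\nu_i}(V)$ occurs in some $\schur_\eta(V)\otimes\schur_\theta(V)$, where $\eta\vdash a$ and $\theta\vdash m-a$ both contain $(21)$. By (L3), it occurs in each summand on the left. There are at least $m/6-1\geq2d$ summands, which proves the claim.

Choose independent copies $A_i\cong\schur_{\nu_i}(V)$ in $\lie_w(V)$ for the indices with $w_i=w$, and let $A'$ be their sum. Each $V\otimes A_i$ is multiplicity free, so every irreducible occurs at most $d$ times in $[V,A']$. By the claim, the remaining $A_i\cong\schur_{\nu_i}(V)$ can be chosen in $\lie_{w+1}(V)$ so as to be independent modulo $[V,A']$. Since $[L,J]$ is zero in weight $w$ and equals $[V,A']$ in weight $w+1$, condition (2) holds.
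\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}, parts (1) and (2)]
Let $N$ be the module corresponding to $F$, concentrated in arities $1,\dots,n$, with $n\geq1$. By Theorem \ref{thm:embed}, choose $d\geq n+2$ such that $N$ embeds in $P_d$, and also in $K_d$ if $F$ is outer. Put $M=16d^2$.

Suppose that $\tau(\lambda)\geq M$, and take $A=\bigoplus_iA_i$ from Lemma \ref{lem:choose}. The part of $K(A)$ that is linear in each $A_i$ is $K_d\otimes A_1\otimes\dots\otimes A_d$. Proposition \ref{prop:transfer} thus gives a $\GL(V)$-equivariant embedding of modules
\[
N\otimes A_1\otimes\dots\otimes A_d\hookrightarrow K(V)
\]
when $F$ is outer, and likewise into $P(V)$ in general.

Passing to the multiplicity space of $\schur_\lambda(V)$ embeds $N$ in $K_\lambda$, respectively in $P_\lambda$. Conclude by Proposition \ref{prop:dict}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

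This section shows that the hypothesis on $\tau(\lambda)$ is necessary, and that the weight must be at least exponential in the degree.

\subsection{The shape of $\lambda$}

\begin{proof}[Proof of the converse in Theorem \ref{THM:main}]
Put $\nu=(k+1,k+1)$. The hypothesis implies that $\schur_\lambda(V)$ is a summand of $\schur_\nu(\lie(V))$ or of $V\otimes\schur_\nu(\lie(V))$, as a functor of $V$. This remains true for super vector spaces. Take $V=\Q t\oplus Y$, where $Y$ is even of large dimension and $t$ is even or odd.

Write $\lie(V)=\lie(\Q t)\oplus I$, where $I$ has positive degree in $Y$. Then
\[
\schur_\nu(\lie(V))\cong\bigoplus_{\kappa\subset\nu}\schur_\kappa(\lie(\Q t))\otimes\schur_{\nu/\kappa}(I).
\]
The superspace $\lie(\Q t)$ has dimension $(1|0)$ or $(1|1)$, so only hooks $\kappa$ contribute. For these, $|\nu/\kappa|\geq k$. Hence $\schur_\lambda(V)$ is concentrated in $Y$-degrees at least $k$.

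On the other hand, $\schur_\lambda(V)$ is non-zero in $Y$-degree $|\lambda|-\lambda_1$ if $t$ is even, and in $Y$-degree $|\lambda|-\lambda_1^\dagger$ if $t$ is odd. Thus $\tau(\lambda)\geq k$.
\end{proof}

\subsection{The weight}
Take $\ft=\Q^2$ in Section \ref{sec:comm}, and write $x,y$ for the two universal commuting elements. The isotypical components of $\cO$ under $\GL(\ft)$ are indexed by partitions $\nu=(\nu_1,\nu_2)$. A homogeneous form $\varepsilon$ has \emph{depth at least $k$} if it vanishes on the components with $\nu_2<k$. We use two properties.
\begin{enumerate}
\item[(D1)] If $\varepsilon$ has depth at least $k$ and $c$ has degree $i$, then $c\varepsilon$ has depth at least $k-i$. This follows from the Pieri rule.
\item[(D2)] A form of depth at least $1$ that vanishes on the ideal of $2\times2$ minors of the coordinates of $(x,y)$ is zero. Indeed, by the Cauchy formula, this ideal contains all components with $\nu_2\geq1$.
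\end{enumerate}

\begin{prop}\label{prop:depth}
A non-zero homogeneous form $\varepsilon$ of depth at least $k\geq1$ has weight at least $2^{k/3}$.
\end{prop}

\begin{proof}
For $k\leq3$, the degree is at least $2$, hence so is the weight. Suppose that $k\geq4$, and argue by induction on $k$, for all $V$ at once. Work in $L\otimes\cA_\varepsilon$, and let a bar denote the component of weight one.

We claim that there is a homogeneous $c\in\cO$ of degree at most $3$ such that $c\varepsilon$ is non-zero and is killed by all coordinates of $\bar x$ and $\bar y$.

If $\bar x=\bar y=0$, take $c=1$. Otherwise, choose $\xi\in V^\sharp$ such that $a=\xi(\bar x)$ and $b=\xi(\bar y)$ are not both zero; by symmetry, assume that $a\neq0$. Put
\[
z:=ay-bx .
\]
This commutes with $x$ and $y$. Since $[\bar x,\bar y]=0$, the minors of $(\bar x,\bar y)$ vanish, so $\bar z=0$. If $z$ were zero, then $a$ would annihilate all the minors of $(x,y)$, and (D1) and (D2) would give $a\varepsilon=0$. Hence $z\neq0$.

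Let $z_s$ be the non-zero component of $z$ of lowest weight, so that $s\geq2$. For each rational linear combination $w$ of $x$ and $y$, one has $[\bar w,z_s]=0$. Therefore the tensor
\[
\bar w\otimes\bar w\otimes z_s\in V^{\otimes s+2}\otimes\cA_\varepsilon
\]
is fixed by the transposition $(1\ 2)$ and by the cycle $(2\ 3\ \cdots\ s+2)$. These generate $\sym_{s+2}$, so the tensor is symmetric. As $\lie_s(V)$ contains no non-zero symmetric tensor, it is zero.

Polarize in $w$ and use the vanishing of the minors of $(\bar x,\bar y)$. This shows that $z_s$ is annihilated by every product of two coordinates of $\bar x,\bar y$. Let $c_0$ be a non-zero coordinate of $z_s$; it has degree $2$. Either $c_0$ or its product with one coordinate of $\bar x,\bar y$ has the property claimed.

The form $c\varepsilon$ has depth at least $k-3$ and corresponds to commuting tensors in $[L,L]$. This Lie algebra is free on homogeneous generators of weight at least $2$, of which only finitely many are involved. Take a non-zero homogeneous component of $c\varepsilon$ with respect to length in these generators. Its length is at most half the weight of $\varepsilon$, and is at least $2^{(k-3)/3}$ by induction.
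\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:bounds}]
The upper bounds are given by Theorem \ref{thm:embed}. For the lower bound, put $k=\lfloor n/2\rfloor$ and suppose that $\alpha_{2k}S_{(k,k)}$ is a quotient of a sum of copies of $\bC_d$. Then $S_{(k,k)}$ embeds in $K_d\subset P_{d-1}$, that is, in the commuting tensors of $P_{d-1}(2k)$.

Projecting $(\Q^2)^{\otimes2k}$ onto $S_{(k,k)}$ gives a non-zero form of depth at least $k$ and weight $d-1$. By Proposition \ref{prop:depth}, $d-1\geq2^{k/3}$.
\end{proof}

\section{Consequences for higher Hochschild homology}\label{sec:cons}

It remains to deduce the two corollaries stated in the introduction.

\begin{proof}[Proof of Corollary \ref{COR:pro}]
Let $\mathcal C_n$ be the category of reduced finite polynomial outer functors of degree at most $n$. By Proposition \ref{prop:dict}, it is anti-equivalent to the category of finite-dimensional modules over a finite-dimensional algebra. In particular, it has enough projectives.

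Start with $d_1=2$. Given $d_i$, choose a projective $Q_i$ of $\mathcal C_{d_i}$ that surjects onto $\bC_{d_i}$. By Theorem \ref{thm:embed}, there are $d_{i+1}>d_i$ and a surjection $\bC_{d_{i+1}}\to Q_i$. The composites $\bC_{d_{i+1}}\to Q_i\to\bC_{d_i}$ form the tower.

Let $F'\to F$ be a surjection, and take $i$ large enough that $F'$ lies in $\mathcal C_{d_i}$. Every map $\bC_{d_i}\to F$ lifts to $F'$ after restriction to $Q_i$, hence after restriction to $\bC_{d_{i+1}}$. This gives exactness.

Every non-zero $F$ is a quotient of $\bC_{d_i}$ for large $i$, and this map remains surjective further up the tower. So the exact functor kills no non-zero object, and is therefore faithful.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:AV}]
Given $F$, take $M\geq2$ as in Theorem \ref{THM:main}. For $q+1\geq2M$, let $\lambda$ be the conjugate of $(q+1-M,M)$. Then $\tau(\lambda)\geq M$ and $\schur_{\lambda^\dagger}(V)\neq0$. Thus $F$ is a quotient of $C_\lambda$, which is a direct summand of \eqref{eq:PV}. This proves (1).

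For (2), it now suffices to show that each non-inner automorphism $\phi$ of $F_r$ acts non-trivially on the value of some reduced finite polynomial outer functor. By \cite{Gr}, there is a $g\in F_r$ that is not conjugate to $\phi(g)$. Free groups are conjugacy separable \cite[Chapter I, \S4]{LS}, so some complex representation, of dimension $s$ say, has different traces on $g$ and $\phi(g)$.

The holomorphic function $\rho\mapsto\mathrm{tr}\,\rho(g)-\mathrm{tr}\,\rho(\phi(g))$ on the connected manifold $\GL_s(\mathbb C)^r$ is therefore non-zero. It vanishes to some finite order at the trivial representation. Let $I(G)$ denote the augmentation ideal of $\Q[G]$. Elements of $I(F_r)^m$ give trace functions that vanish there to order at least $m$, and commutators give zero. Hence, for large $m$, the automorphism $\phi$ acts non-trivially on the value at $F_r$ of the functor
\[
G\mapsto I(G)\big/\big(I(G)^m+[\Q[G],\Q[G]]\big).
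\]
This functor is reduced, finite, polynomial and outer.
\end{proof}

\end{document}
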